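\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bKp}{{\mathbf{K}'}}
\newcommand{\bKs}{{\mathbf{K}_\star}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\tv}{\mathfrak{v}}
\newcommand{\tk}{\mathfrak{K}}
\newcommand{\Ll}{\mathscr{L}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\TT}{\mathcal{T}}
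\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Di}{\mathfrak{D}}
\newcommand{\He}{H^\delta_{\mathrm{edge}}}
\newcommand{\vF}{\mathrm{v}_{\mathrm{F}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}

\title[The resolvent of honeycomb edge operators]{A short proof of the resolvent expansion for honeycomb edge operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a honeycomb Schr\"odinger operator perturbed by a domain wall of strength $\delta$ and width $\delta^{-1}$ along a rational edge. Drouot and Weinstein proved that, near the Dirac energy, its resolvent equals $\delta^{-1}$ times a conjugated Dirac resolvent, up to a remainder $O(\delta^{-2/3})$.

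We give a short proof of their theorem, based on a Poincar\'e inequality and Green's formula. One argument covers zigzag-type and armchair-type edges, both kinds of symmetry breaking, and all parallel quasimomenta within $O(\delta)$ of a Dirac point. It also improves the remainder to $O(1)$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A line defect between two insulating media can guide waves. The guided modes, called {\it edge states}, oscillate along the defect and decay away from it. Motivated by Haldane and Raghu \cite{HR}, Fefferman, Lee-Thorp and Weinstein \cite{FLW} constructed such states for continuum honeycomb operators with a slowly varying domain wall; see also \cite{LWZ}. Their envelopes are eigenfunctions of a one-dimensional Dirac operator.

To show that there are no other edge states, one compares the resolvent of the edge operator with that of the Dirac operator. This was done for a one-dimensional model in \cite{DFW}. Drouot \cite{D} treated zigzag-type edges, with remainder $O(\delta^{-1/3})$. Drouot and Weinstein \cite[Theorem 5.1]{DW} treated all rational edges, with remainder $O(\delta^{-2/3})$. They separate quasimomenta at distance $\delta^{2/3}$ from the Dirac points, expand the corresponding spectral projectors, estimate the coupling between the two valleys, and invert a Schur complement. Amenoagbadji and Weinstein \cite{AW} recently extended this strategy to irrational edges, which we do not consider.

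This paper gives a different proof of the theorem of \cite{DW}, with the following features.
\begin{itemize}
\item It uses no $\delta$-dependent cutoff, no perturbation theory for spectral projectors, no Schur complement and no parametrix.
\item Armchair-type edges need no additional estimate.
\item The remainder is $O(1)$. This bound is optimal and, to our knowledge, new.
\end{itemize}

\subsection{Honeycomb operators and edge operators}
Let $H^0=-\Delta+V$, where $V$ is a {\it honeycomb potential}: it is smooth, real, even, periodic with respect to the equilateral lattice $\Lambda$, and invariant under rotation by $2\pi/3$. Generically, two dispersion surfaces of $H^0$ meet conically at an energy $E_D$, above the two quasimomenta (or {\it valleys}) $\bK$ and $\bKp$ \cite{FW}. The edge operator $\He$ is an $O(\delta)$ perturbation of $H^0$, modulated on the scale $\delta^{-1}$ transversely to a lattice direction $\tv_1$. It acts on the spaces $\Ll^2_k$ of functions with quasimomentum $k$ along $\tv_1$, and edge states are its eigenfunctions in these spaces.

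\subsection{Summary of main results}
Theorem \ref{res-exp} states that, for bounded $z$ away from the spectrum of an effective Dirac operator $\Di$,
\[
\big(\He-E_D-\delta z\big)^{-1}=\frac1\delta\,J(\Di-z)^{-1}J^*+O(1).
\]
Here $J$ sends an envelope to the corresponding wave packet of Dirac point Bloch modes. The proof rests on three observations.
\begin{itemize}
\item[1.] If the period transverse to the edge is tripled, both valleys fold onto one quasimomentum. The two types of edges then differ only in the dimension of a kernel (Lemma \ref{cone}).
\item[2.] The conical shape of the bands gives a Poincar\'e inequality: if $(H^0-E_D)u$ is small, then $u$ is close to a wave packet with a slowly varying envelope (Proposition \ref{poincare}).
\item[3.] Green's formula shows that this envelope solves the Dirac equation, up to a small error in $H^{-1}$ (Proposition \ref{envelope}).
\end{itemize}

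These ideas have precedents. Zone folding is standard in the physics of graphene; see \cite{CZ} for a mathematical study of the related double Dirac cones. Sharp operator-norm estimates are derived from bounds on Bloch fibers in homogenization theory \cite{BS,CKS}, and Proposition \ref{poincare} is an analog, for an indefinite operator, of the gap conditions used in \cite{CKS}. The conservation of flux between Bloch modes is classical in waveguide theory \cite{FJ}, and is applied to interface modes in \cite{QZ}. The elementary averaging in Lemma \ref{average} also appears in \cite[\S6.4]{DW}. Our contribution is to combine these into a direct a priori estimate for $\He$.

\subsection{Organization of the paper}
In \S\ref{prelim} we recall the Floquet--Bloch decomposition. We state the hypotheses in \S\ref{medium}, define the Dirac operators in \S\ref{dirac}, and present the results in \S\ref{main}. The resolvent expansion is proved in \S\ref{resolvent}.

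\subsection{Notation and conventions}
\begin{itemize}
\item The lattice $\Lambda=\Z\bv_1\oplus\Z\bv_2$ has a cell of unit area, and its dual is $\Lambda^*=2\pi\Z\bk_1\oplus2\pi\Z\bk_2$, with $\bk_j\cdot\bv_l=\delta_{jl}$. We set $\bK=\frac{2\pi}3(\bk_1-\bk_2)$ and $\bKp=-\bK$. Thus $3\bK\in\Lambda^*$ and $\bK-\bKp\notin\Lambda^*$.
\item A {\it rational edge} is given by a primitive vector $\tv_1\in\Lambda$. It is of {\it armchair type} if $\bK\cdot\tv_1\in2\pi\Z$, and of {\it zigzag type} otherwise. We complete $\tv_1$ to a basis $\tv_1,\tv_2$ of $\Lambda$, define $\tk_1,\tk_2$ by $\tk_j\cdot\tv_l=\delta_{jl}$, and use the coordinates
\[
\bx=y\,\tv_1+s\,\tv_2,\qquad d\bx=dy\,ds,\qquad \nabla=\tk_1\partial_y+\tk_2\partial_s .
\]
The vector $\bl$ is defined by $\bl\cdot\tv_1=1$ and $\bl\cdot\tk_2=0$.
\item $L^2_\bk$ is the space of $w\in L^2_{\rm loc}$ with $w(\bx+\bv)=e^{i\bk\cdot\bv}w(\bx)$ for all $\bv\in\Lambda$, normed on one cell. $\Ll^2_k$ is the space of $u$ with $u(\bx+\tv_1)=e^{ik}u(\bx)$ and $\int_\R\int_0^1|u|^2\,dy\,ds<\infty$. Its Sobolev spaces are $\Hh^m_k$.
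\item $L^2$ and $H^{\pm1}$ are spaces of vector-valued functions on $\R$, on which $D=-i\,d/ds$. Norms without a subscript are of $L^2$ type. Inner products are antilinear in the first slot.
\item $\PP f(\bx)=f(-\bx)$ and $\CC f=\overline f$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$.
\item Constants $c,C>0$ are independent of $\delta\in(0,1]$, and of the parameters $\mu$ and $z$ in fixed bounded sets.
\end{itemize}

\section{Preliminaries}\label{prelim}

Fix $\bKs\in\{\bK,\bKp\}$. Set $k_\star=\bKs\cdot\tv_1$, $\Ll^2=\Ll^2_{k_\star}$ and $\Hh^m=\Hh^m_{k_\star}$.

\subsection{Floquet--Bloch theory on a tripled cell}
Let $X$ be the space of $w\in L^2_{\rm loc}$ such that
\[
w(\bx+\tv_1)=e^{ik_\star}w(\bx),\qquad w(\bx+3\tv_2)=w(\bx),\qquad\text{with}\quad |w|^2=\frac13\int_0^3\!\!\int_0^1|w|^2\,dy\,ds,
\]
and let $X^m$ be its Sobolev spaces. We diagonalize the translation by $\tv_2$. Since $\bKs\cdot\tv_2\in\frac{2\pi}3\Z$, this gives the orthogonal decomposition
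\begin{equation}\label{fold}
e^{its}X=\bigoplus_{m=0}^2L^2_{\bKs+(t+2\pi m/3)\tk_2},\qquad t\in\R .
\end{equation}
Every $\Lambda$-periodic differential operator preserves the summands.

By Floquet--Bloch theory for the period $3\tv_2$ \cite[\S XIII.16]{RS}, each $u\in\Ll^2$ has a unique representation
\begin{equation}\label{bloch}
u=\int_{-\pi/3}^{\pi/3}e^{its}w_t\,dt,\qquad w_t\in X,\qquad |u|^2=2\pi\int_{-\pi/3}^{\pi/3}|w_t|^2\,dt .
\end{equation}
A periodic differential operator $B$ acts on the fiber $w_t$ as $e^{-its}Be^{its}$. In particular, $|u|^2_{\Hh^m}$ is comparable to $\int|w_t|_{X^m}^2\,dt$.

\subsection{Averaging}
\begin{lemma}\label{average}
Let $F$ be a continuous, periodic, matrix-valued function on $\R$, with mean $F_0$. Then $\big|\big(F(\cdot/\delta)-F_0\big)\beta\big|_{H^{-1}}\le C\delta|\beta|_{H^1}$ for all $\beta\in H^1$.
\end{lemma}

\begin{proof}
We have $F-F_0=G'$ with $G$ bounded, and $G'(\cdot/\delta)\beta=\delta\big(G(\cdot/\delta)\beta\big)'-\delta\, G(\cdot/\delta)\beta'$.
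\end{proof}

\section{Honeycomb medium with line defect}\label{medium}

\subsection{Dirac points and the no-fold condition}
Let $E_1(\bk)\le E_2(\bk)\le\dots$ be the eigenvalues of $H^0$ on $L^2_\bk$. They are continuous and $\Lambda^*$-periodic in $\bk$. We make the first two hypotheses of \cite{DW}.

\smallskip\noindent{\bf (H1) Dirac points.} The energy $E_D$ is an eigenvalue of multiplicity two of $H^0$ on $L^2_\bK$ and on $L^2_\bKp$. There are $b\ge1$ and $\vF>0$ such that, as $\bq\to0$,
\begin{equation}\label{cones}
\begin{split}
E_{b}(\pm\bK+\bq)&=E_D-\vF|\bq|\big(1+o(1)\big),\\
E_{b+1}(\pm\bK+\bq)&=E_D+\vF|\bq|\big(1+o(1)\big).
\end{split}
\end{equation}
The two eigenspaces have orthonormal bases $\{\Phi^\bK_1,\Phi_2^\bK\}$ and $\{\Phi^\bKp_1,\Phi_2^\bKp\}$ such that $\Phi^\bK_2=\PP\CC\Phi^\bK_1$, $\Phi_j^\bKp=\PP\Phi_j^\bK$ and
\begin{equation}\label{vF}
\lr{\Phi_j^\bK,\nabla\Phi_j^\bK}=0,\qquad \lr{\Phi_1^\bK,-2i\nabla\Phi_2^\bK}=\vF\,(1,i)^\top .
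\end{equation}

\noindent{\bf (H2) No-fold condition.} If $E_b$ or $E_{b+1}$ equals $E_D$ at a point of the line $\bKs+\R\tk_2$, then this point belongs to $\{\bK,\bKp\}+\Lambda^*$.

\smallskip
We set $L=H^0-E_D$. Its fibers in \eqref{bloch} are the self-adjoint operators
\begin{equation}\label{Lt}
L_t=e^{-its}Le^{its}=L-2it\,\tk_2\cdot\nabla+t^2|\tk_2|^2\quad\text{on }X,\qquad |t|\le\pi/3 .
\end{equation}
They have domain $X^2$ and compact resolvent. An integration by parts gives
\begin{equation}\label{elliptic}
|u|_{\Hh^1}\le C\big(|u|+|Lu|\big),\qquad |w|_{X^1}\le C\big(|w|+|L_tw|\big).
\end{equation}

We collect the Bloch modes in a column vector $\Phi=(\Phi_1,\dots,\Phi_n)^\top$:
\[
\Phi=\begin{cases}
(\Phi^\bKs_1,\Phi^\bKs_2)^\top & \text{for a zigzag-type edge }(n=2),\\[2pt]
(\Phi^\bK_1,\Phi^\bK_2,\Phi^\bKp_1,\Phi^\bKp_2)^\top & \text{for an armchair-type edge }(n=4).
\end{cases}
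\]
The $\Phi_j$ are smooth, and bounded together with their derivatives. The following lemma restates (H1) and (H2) on the tripled cell.

\begin{lemma}\label{cone}
The functions $\Phi_1,\dots,\Phi_n$ form an orthonormal basis of $\ker L_0$, and
\begin{equation}\label{gap}
|t|\,|w|\le C|L_tw|,\qquad w\in X^2,\quad |t|\le\pi/3 .
\end{equation}
\end{lemma}

\begin{proof}
1. Let $\bk(t)=\bKs+t\tk_2$, and let $Z$ be the set of $t$ for which $\bk(t)\in\{\bK,\bKp\}+\Lambda^*$. Taking scalar products with $\tv_2$ shows that $2\pi\Z\subset Z\subset\frac{2\pi}3\Z$. By \eqref{cones}, we have $E_b(\bk(t))<E_D<E_{b+1}(\bk(t))$ for $t\notin Z$ close to $Z$. By (H2) and continuity, the same holds for all $t\notin Z$.

Hence the distance $g(t)$ from $E_D$ to the spectrum of $H^0$ on $L^2_{\bk(t)}$ is continuous, periodic, positive off $Z$, and vanishes linearly on $Z$. It follows that $g(t)\ge c\,\dist(t,\frac{2\pi}3\Z)$. By \eqref{fold}, $\dist(0,\sigma(L_t))=\min_m g(t+2\pi m/3)\ge c|t|$, which is \eqref{gap}.

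2. By \eqref{fold} and Step 1, $\ker L_0$ is the orthogonal sum of the Dirac eigenspaces at the points $\bk(t)$ with $t\in Z\cap[0,2\pi)$. The value $t=0$ gives $\bKs$. The other valley occurs exactly when $\bK\cdot\tv_1=\bKp\cdot\tv_1$ modulo $2\pi$, that is, for armchair-type edges.
\end{proof}

\subsection{Edge operators}
Let $\kappa\in C^\infty(\R,\R)$ satisfy $\kappa,\kappa'\in L^\infty$. It is a {\it domain wall} if also $\kappa(\pm\infty)=\pm1$. Let $W$ and $a$ be smooth, real and $\Lambda$-periodic, with $W$ odd and $a$ even. The operator $\He$ is either of
\[
H^\delta=H^0+\delta\,\kappa(\delta s)W,\qquad \widetilde H^\delta=H^0+\delta\,\dive\big(\kappa(\delta s)\,a\,\sigma_2\nabla\big).
\]
The first perturbation models the breaking of $\PP$, and the second the breaking of $\CC$. Accordingly, we set $\WW=W$ or $\WW=\dive(a\sigma_2\nabla)$.

The matrix $\sigma_2$ is antisymmetric, so the second derivatives cancel:
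\begin{equation}\label{first}
\dive(a\sigma_2\nabla)=\nabla a\cdot\sigma_2\nabla,\qquad
\dive\big(\kappa(\delta s)a\sigma_2\nabla\big)=\kappa(\delta s)\,\nabla a\cdot\sigma_2\nabla+\delta\,\kappa'(\delta s)\,a\,\tk_2\cdot\sigma_2\nabla .
\end{equation}
Both perturbations are therefore symmetric, of order at most one, and have bounded coefficients. Hence $\He$ is self-adjoint on $\Ll^2_k$, with domain $\Hh^2_k$.

\section{Effective Dirac operators}\label{dirac}

For a $\Lambda$-periodic differential operator $B$, let $[B]$ be the $n\times n$ matrix with entries $\lr{\Phi_j,B\Phi_l}_X$. The effective Dirac operator is
\begin{equation}\label{Di}
\Di(\mu)=\nu D+\mu\,[-2i\bl\cdot\nabla]+\kappa\,[\WW],\qquad\text{where}\quad \nu=[-2i\tk_2\cdot\nabla].
\end{equation}
We check that this is the operator of \cite{DW}. As in that paper, we first multiply $\Phi_1^\bK,\Phi_1^\bKp$ by $\omega$ and $\Phi_2^\bK,\Phi_2^\bKp$ by $\overline\omega$, where $\omega^2=(\tk_2^{(1)}+i\tk_2^{(2)})/|\tk_2|$.

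\begin{proposition}\label{blocks}
Let $\vF^{\pm\bK}=\pm\vF$, $\vartheta^\bKs=\lr{\Phi_1^\bKs,\WW\Phi_1^\bKs}$ and $\varsigma=\det[\bl,\tk_2]=\pm1$. Set
\[
\Di^\bKs(\mu)=\vF^\bKs|\tk_2|\,\sigma_1D+\varsigma\,\frac{\vF^\bKs}{|\tk_2|}\,\mu\,\sigma_2+\vartheta^\bKs\kappa\,\sigma_3 .
\]
Then $\Di(\mu)=\Di^\bKs(\mu)$ for a zigzag-type edge, and $\Di(\mu)=\Di^\bK(\mu)\oplus\Di^\bKp(\mu)$ for an armchair-type edge. In particular, $\nu$ is invertible and $\Di(\mu)$ is self-adjoint on $L^2$ with domain $H^1$.
\end{proposition}

\begin{proof}
The two valleys lie in different summands of \eqref{fold}, so every matrix $[B]$ is block diagonal. By \eqref{vF} and the choice of $\omega$, the $\bK$-block of $[-2i\bq\cdot\nabla]$ is
\[
\frac{\vF}{|\tk_2|}\Big((\bq\cdot\tk_2)\,\sigma_1+\det[\bq,\tk_2]\,\sigma_2\Big),\qquad \bq\in\R^2.
\]
The $\bKp$-block is its opposite, because $\PP\nabla\PP=-\nabla$. Finally, $\WW$ is symmetric and anticommutes with the antiunitary map $\PP\CC$, which exchanges $\Phi_1^\bKs$ and $\Phi_2^\bKs$. Thus
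\[
\lr{\Phi^\bKs_1,\WW\Phi^\bKs_2}=-\lr{\Phi^\bKs_1,\WW\Phi^\bKs_2}=0,\qquad \lr{\Phi^\bKs_2,\WW\Phi^\bKs_2}=-\vartheta^\bKs. \qedhere
\]
\end{proof}

The sign $\varsigma$ is the orientation of the basis $\tv_1,\tv_2$; it is taken to be $+1$ in \cite{DW}.

\section{Main results: resolvent expansion and edge states}\label{main}

\subsection{Resolvent expansion}
Define the bounded operator $\TT:\Ll^2\to L^2(\R,\C^n)$ and the unitary dilation $U_\delta$ by
\[
\TT u(s)=\int_0^1\big(\overline\Phi u\big)(y\tv_1+s\tv_2)\,dy,\qquad U_\delta v(s)=\delta^{-1/2}v(s/\delta).
\]
Then $\TT^*v(\bx)=\Phi(\bx)^\top v(s)$. The wave packet with envelope $\alpha$ is
\[
J\alpha(\bx)=(U_\delta\TT)^*\alpha(\bx)=\delta^{1/2}\,\Phi(\bx)^\top\alpha(\delta s).
\]
We set $J_\mu=e^{i\delta\mu\bl\cdot\bx}J:L^2\to\Ll^2_{k_\star+\delta\mu}$. The norm of $J_\mu$ does not depend on $\delta$ or $\mu$.

\begin{theorem}[Resolvent expansion]\label{res-exp}
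Let $\tv_1$ be a rational edge, $\bKs\in\{\bK,\bKp\}$, and $\He=H^\delta$ or $\widetilde H^\delta$. Assume {\rm(H1)} and {\rm(H2)}, and fix $\mu_0,z_0>0$. There are $\delta_0,C_0>0$ with the following property. If $\mu\in\R$, $z\in\C$ and
\[
0<\delta<\delta_0,\qquad|\mu|\le\mu_0,\qquad|z|\le z_0,\qquad d=\dist\big(z,\sigma(\Di(\mu))\big)\ge C_0\delta,
\]
then $\He-E_D-\delta z:\Hh^2_{k_\star+\delta\mu}\to\Ll^2_{k_\star+\delta\mu}$ is invertible, and in the operator norm of $\Ll^2_{k_\star+\delta\mu}$,
\begin{equation}\label{expansion}
\Big\|\big(\He-E_D-\delta z\big)^{-1}-\frac1\delta\,J_\mu\big(\Di(\mu)-z\big)^{-1}J_\mu^*\Big\|\le C_0\Big(1+\frac1d\Big)^2 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 5.1]{DW}. There, $\kappa$ is a domain wall, $\vartheta^\bKs\neq0$ (their hypothesis (H3)), $|z|$ is less than the half-width of the essential spectral gap of $\Di(\mu)$, and $d\ge\epsilon$ for a fixed $\epsilon>0$. In this range the right side of \eqref{expansion} is $O(1)$, hence $O(\delta^{-2/3})$. Their armchair expansion is \eqref{expansion} with $n=4$. Their zigzag expansion is the direct sum of \eqref{expansion} over $\bKs=\bK,\bKp$.\footnote{In the arXiv version of \cite{DW}, the phase in $J_\mu^*$ is printed as $e^{-i\mu\bl\cdot\bx}$. The factor $\delta$ is needed to map $\Ll^2_{k_\star+\delta\mu}$ to $\Ll^2_{k_\star}$, and it is present in their multiscale ansatz.}

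\begin{remark}[The remainder is not $o(1)$]
Consider $f=\sum_{m=0}^nc_m(s)e^{i(k_\star+2\pi m)y}$. The condition $\TT f=0$ consists of $n$ linear equations, with smooth coefficients, for the $n+1$ unknowns $c_m(s)$. On an interval where their rank is constant, they have a smooth, compactly supported, nonzero solution. The leading term in \eqref{expansion} then annihilates $f_\delta=e^{i\delta\mu\bl\cdot\bx}f$. On the other hand, $u=(\He-E_D-\delta z)^{-1}f_\delta$ satisfies
\[
0<|f|^2=\big\langle(\He-E_D-\delta\overline z)f_\delta,\,u\big\rangle\le C|u| .
\]
So the left side of \eqref{expansion} is bounded below by a positive constant.
\end{remark}

\subsection{Edge states}
\begin{corollary}\label{count}
In the setting of Theorem \ref{res-exp}, fix $\mu$ and a compact interval $I$ whose endpoints are not in $\sigma(\Di(\mu))$. Suppose that the spectral projector $\Pi$ of $\Di(\mu)$ for $I$ has finite rank $m$. For small $\delta$, the spectrum of $\He$ on $\Ll^2_{k_\star+\delta\mu}$ in $E_D+\delta I$ consists of exactly $m$ eigenvalues, counted with multiplicity. Each lies within $C\delta^2$ of $E_D+\delta\,\sigma(\Di(\mu))$.
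\end{corollary}

\begin{proof}
Integrate \eqref{expansion} over the circle with diameter $I$. This shows that the spectral projector of $\He$ for $E_D+\delta I$ is $J_\mu\Pi J_\mu^*+O(\delta)$. The operator $J_\mu^*J_\mu$ is multiplication by $F(\cdot/\delta)$, where $F=\int_0^1\overline\Phi\,\Phi^\top dy$ is periodic with mean $\Id$. The range of $\Pi$ is a finite-dimensional subspace of $H^1$, so Lemma \ref{average} gives $\Pi J_\mu^*J_\mu\Pi=\Pi+O(\delta)$. Thus $J_\mu\Pi J_\mu^*$ is within $O(\delta)$ of an orthogonal projector of rank $m$, and orthogonal projectors at distance less than $1$ have equal rank. The last assertion follows from the invertibility in Theorem \ref{res-exp}.
\end{proof}

When each $\Di^\bKs(\mu)$ has $2N+1$ eigenvalues in $I$, this gives the $2N+1$ zigzag and $4N+2$ armchair edge states of \cite[Corollaries 5.2 and 5.3]{DW}. We do not revisit their higher-order multiscale expansions.

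\section{The resolvent expansion}\label{resolvent}

We now prove Theorem \ref{res-exp}. Multiplication by $e^{i\delta\mu\bl\cdot\bx}$ is unitary from $\Ll^2$ to $\Ll^2_{k_\star+\delta\mu}$, and conjugating by it replaces $\nabla$ with $\nabla+i\delta\mu\bl$. By \eqref{first},
\begin{equation}\label{A}
\begin{gathered}
A=\frac1\delta\,e^{-i\delta\mu\bl\cdot\bx}\big(\He-E_D\big)e^{i\delta\mu\bl\cdot\bx}=\frac1\delta L+Q,\\
Q=\kappa(\delta s)\WW-2i\mu\,\bl\cdot\nabla+\delta R,
\end{gathered}
\end{equation}
where $R$ is a differential operator of order at most one with uniformly bounded coefficients. Write $\Di=\Di(\mu)$. We must show that $A-z$ is invertible on $\Ll^2$, with
\begin{equation}\label{goal}
\big\|(A-z)^{-1}-J(\Di-z)^{-1}J^*\big\|\le C\delta\,(1+1/d)^2 .
\end{equation}
This will follow from two propositions, which we prove in \S\ref{sec:poincare} and \S\ref{sec:envelope}.

\begin{proposition}[Poincar\'e inequality]\label{poincare}
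Every $u\in\Hh^2$ can be written as $u=\TT^*v+r$, with $v\in H^1$, $r\in\Hh^1$ and
\[
|v|\le|u|,\qquad |v'|+|r|_{\Hh^1}\le C|Lu| .
\]
\end{proposition}

\begin{proposition}[Envelope equation]\label{envelope}
If $u=J\alpha+r\in\Hh^2$, with $\alpha\in H^1$ and $r\in\Hh^1$, then
\[
\big|J^*(A-z)u-(\Di-z)\alpha\big|_{H^{-1}}\le C\eta,\qquad\text{where}\quad\eta=\delta|\alpha|_{H^1}+|r|_{\Hh^1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{res-exp} from these propositions]
1. Let $u\in\Hh^2$ and $f=(A-z)u$. Then $Lu=\delta(f+zu-Qu)$, and $|Qu|\le C(|u|+|Lu|)$ by \eqref{elliptic}. Hence $|Lu|\le C\delta(|f|+|u|)$ for small $\delta$. Apply Proposition \ref{poincare} and set $\alpha=U_\delta v$. Then $u=J\alpha+r$, with $|\alpha|=|v|$ and $\delta|\alpha'|=|v'|$. Therefore
\begin{equation}\label{eta}
\eta=\delta|\alpha|_{H^1}+|r|_{\Hh^1}\le C\delta\big(|f|+|u|\big).
\end{equation}

2. Since $\nu$ is invertible, $|\beta|_{H^1}\le C\big(|(\Di-\overline z)\beta|+|\beta|\big)$ for $\beta\in H^1$. Thus $(\Di-\overline z)^{-1}:L^2\to H^1$ has norm at most $C(1+1/d)$. By duality, so does $(\Di-z)^{-1}:H^{-1}\to L^2$. Now
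\[
u-J(\Di-z)^{-1}J^*f=r-J(\Di-z)^{-1}\big(J^*f-(\Di-z)\alpha\big),
\]
so Proposition \ref{envelope} and \eqref{eta} give
\begin{equation}\label{key}
\big|u-J(\Di-z)^{-1}J^*f\big|\le C\delta\,(1+1/d)\big(|f|+|u|\big).
\end{equation}

3. Choose $\delta_0$ small and $C_0$ large, so that the factor $C\delta(1+1/d)$ in \eqref{key} is at most $1/2$. Absorbing $|u|/2$, we obtain $|u|\le C(1+1/d)\,|(A-z)u|$ for every $u\in\Hh^2$. Since $A$ is self-adjoint, this implies $z\notin\sigma(A)$. Inserting the same bound in \eqref{key} gives \eqref{goal}.
\end{proof}

\subsection{Proof of Proposition \ref{poincare}}\label{sec:poincare}
1. Let $w\in X^2$ and $|t|\le\pi/3$. Let $\Phi^\top\gamma$, with $\gamma\in\C^n$, be the orthogonal projection of $w$ onto $\ker L_0$; then $|\gamma|\le|w|$. Since $0$ is isolated in the spectrum of $L_0$, \eqref{elliptic} gives $|w-\Phi^\top\gamma|_{X^1}\le C|L_0w|$. By \eqref{Lt}, \eqref{elliptic} and \eqref{gap}, in this order,
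\[
|L_0w|\le|L_tw|+C|t|\,|w|_{X^1}\le C|L_tw|+C|t|\,|w|\le C|L_tw| .
\]
Using \eqref{gap} once more, we get
\begin{equation}\label{fiber}
|t|\,|\gamma|+|w-\Phi^\top\gamma|_{X^1}\le C|L_tw| .
\end{equation}

2. Decompose $u$ as in \eqref{bloch}. Let $\gamma_t$ be the vector associated with $w_t$ in Step 1, and set $v(s)=\int_{-\pi/3}^{\pi/3}e^{its}\gamma_t\,dt$. By Plancherel's theorem,
\[
|v|^2=2\pi\int|\gamma_t|^2\,dt\le|u|^2,\qquad |v'|^2=2\pi\int t^2|\gamma_t|^2\,dt .
\]
The fibers of $r=u-\TT^*v$ are $w_t-\Phi^\top\gamma_t$, and those of $Lu$ are $L_tw_t$. It remains to square \eqref{fiber} and integrate in $t$. \qed

\subsection{Proof of Proposition \ref{envelope}}\label{sec:envelope}
1. {\it Green's formula.} Let $\psi\in H^2_{\rm loc}(\R^2)$ satisfy $\psi(\bx+\tv_1)=e^{ik_\star}\psi(\bx)$. Define its flux across the line $\tk_2\cdot\bx=s$ by
\[
(\FF\psi)_j(s)=-i\int_0^1\tk_2\cdot\big(\overline{\Phi_j}\,\nabla\psi-\psi\,\nabla\overline{\Phi_j}\big)\,dy,\qquad j=1,\dots,n .
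\]
This formula also defines a bounded operator $\FF:\Hh^1\to L^2$. Since $L\overline{\Phi_j}=0$, we have $\overline{\Phi_j}\,L\psi=-\dive\big(\overline{\Phi_j}\nabla\psi-\psi\nabla\overline{\Phi_j}\big)$. The vector field is $1$-periodic in $y$, so integration in $y$ yields
\begin{equation}\label{green}
\TT L\psi=D\,\FF\psi .
\end{equation}
Taking $\psi=\Phi_l$ shows that $\FF\Phi_l$ is constant. It therefore equals its mean over $[0,3]$, and an integration by parts gives
\begin{equation}\label{flux}
(\FF\Phi_l)_j(s)=\lr{\Phi_j,-2i\tk_2\cdot\nabla\Phi_l}_X=\nu_{jl}\qquad\text{for every }s .
\end{equation}

2. {\it The term $\delta^{-1}L$.} Recall that $J\alpha=\delta^{1/2}\Phi^\top\alpha(\delta s)$. A derivative falling on the envelope produces a term of norm $O(\delta|\alpha'|)=O(\eta)$. Hence \eqref{flux} and the boundedness of $\FF$ give
\[
U_\delta\FF u=\nu\alpha+O_{L^2}(\eta).
\]
By \eqref{green} and the identity $U_\delta D=\delta DU_\delta$,
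\begin{equation}\label{kinetic}
\delta^{-1}J^*Lu=D\,U_\delta\FF u=\nu D\alpha+O_{H^{-1}}(\eta).
\end{equation}

3. {\it The term $Q-z$.} This operator has order at most one and bounded coefficients. So the contributions to $(Q-z)u$ from $r$, from $\delta R$, and from derivatives falling on the envelope are all $O_{\Ll^2}(\eta)$. For a $\Lambda$-periodic differential operator $B$ with smooth coefficients, let $F_B(s)=\int_0^1\overline\Phi\,(B\Phi)^\top dy$. This function is smooth and $3$-periodic, with mean $[B]$. The remaining terms give
\[
J^*(Q-z)u=F_{\WW}(\cdot/\delta)\,\kappa\alpha+\mu\,F_{-2i\bl\cdot\nabla}(\cdot/\delta)\,\alpha-z\,F_{\Id}(\cdot/\delta)\,\alpha+O_{L^2}(\eta).
\]
We have $[\Id]=\Id$, and $|\kappa\alpha|_{H^1}\le C|\alpha|_{H^1}$ because $\kappa,\kappa'\in L^\infty$. Lemma \ref{average} then yields
\begin{equation}\label{potential}
J^*(Q-z)u=\big(\kappa\,[\WW]+\mu\,[-2i\bl\cdot\nabla]-z\big)\alpha+O_{H^{-1}}(\eta).
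\end{equation}
Adding \eqref{kinetic} and \eqref{potential} and comparing with \eqref{Di} proves Proposition \ref{envelope}, and with it Theorem \ref{res-exp}. \qed

\end{document}
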